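\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\let\leq\leqslant
\let\geq\geqslant

\title{Sizes of flat maximal antichains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griggs, Kalinowski, Leck, Roberts and Schmitz showed that, apart from $O(n^2)$ values at the two ends, every integer from $1$ to $\binom{n}{\lceil n/2\rceil}$ is the size of a maximal antichain on two consecutive levels of the Boolean lattice $B_n$. We give a short, self-contained proof of their theorem for its full range of sizes. Reserving two elements of the ground set makes maximality automatic. What remains is to construct a uniform hypergraph with a prescribed total number of edges and cliques, and this is done with paths, cycles, ladders and a single induction.
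\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B_n$ be the lattice of subsets of $[n]=\{1,\dots,n\}$, and let $\binom{[n]}{l}$ be its $l$-th \emph{level}, consisting of the $l$-element sets. A family $\mathcal A\subseteq B_n$ is an \emph{antichain} if its members are pairwise incomparable under inclusion. It is \emph{maximal} if, in addition, every subset of $[n]$ is comparable with a member of $\mathcal A$, and it is \emph{flat} if it lies in two consecutive levels. Throughout, $k=\lceil n/2\rceil$. Sperner's theorem~\cite{Sperner} bounds the size of an antichain by $\binom nk$. Griggs, Kalinowski, Leck, Roberts and Schmitz determined which sizes occur for maximal antichains~\cite{Spectrum}, and then showed that flat ones account for nearly all of them~\cite{Flat}. The purpose of this note is to give a simpler proof of the latter result, in the following form.

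\begin{theorem}[\cite{Flat}]\label{thm:main}
Let $n\geq 6$. Every integer $m$ satisfying
\[\binom n2-\left\lfloor\frac{(n+1)^2}{8}\right\rfloor\leq m\leq\binom nk-\binom{k+1}{2}\]
is the size of a maximal antichain $\mathcal A\subseteq\binom{[n]}{l}\cup\binom{[n]}{l+1}$ in $B_n$, for some $l$ with $2\leq l\leq\lfloor(n-2)/2\rfloor$.
\end{theorem}

In \cite[Theorem~2]{Flat} the upper bound is $\binom nk-k\lceil(k+1)/2\rceil$. This equals ours for odd $k$ and is smaller by $k/2$ for even $k$, so Theorem~\ref{thm:main} contains that statement.\footnote{The range in \cite[Theorem~2]{Flat} is empty for $n\in\{3,4,5\}$, and the degenerate cases $n\leq 2$ are tacitly excluded there. The additional $k/2$ sizes for even $k$ also follow from \cite[Proposition~2]{Flat}.}

The original proof combines three recursions, a base case built from forests, estimates for sums of Catalan numbers, and the constant weight codes of Graham and Sloane~\cite{GrahamSloane}. Joining the resulting intervals of sizes takes a computer check for $n\leq 26$ and a separate argument for $n\leq 14$. The proof below uses no outside results and no computation, and it treats all $n\geq 6$ alike.

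\subsection*{Related work}
The lower bound in Theorem~\ref{thm:main} is the minimum size of a maximal antichain on levels $2$ and $3$, found by Gr\"uttm\"uller, Hartmann, Kalinowski, Leck and Roberts~\cite{MinWeight}. For bounds on higher levels, see~\cite{Gerbner}.

Several of our ingredients are borrowed, although we prove all of them. Lemma~\ref{lem:criterion} is the standard maximality criterion used in~\cite{MinWeight,Flat}. The small antichains in Section~\ref{subsec:prop} come from thinning out the extremal example of~\cite{MinWeight}, as in \cite[Section~4.1]{Flat}. Controlling sizes through the number of pairs of adjacent edges in a graph is an idea from~\cite{Spectrum,Flat}, and Case~2 of our induction is a version of the second recursion in \cite[Lemma~3.1]{Flat}. Approaching a size in bounded steps and then correcting the error is the strategy of~\cite{Constructions}.

The closest precursor of our reduction is the notion of a $\{1,2\}$-separated antichain in \cite[Section~5]{Constructions}. There every $(l+1)$-set of the antichain contains a fixed pair, which gives an interval of sizes from $\binom{n-1}{l}$ to at most $\binom nl$. We impose the converse condition: every $(l+1)$-set containing the pair belongs to the antichain. The resulting interval starts at the same point, but extends almost to $\binom{n}{l+1}$.

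\section{High level overview}\label{sec:overview}

A \emph{clique} of a family $\mathcal H$ of $l$-sets is an $(l+1)$-set all of whose $l$-subsets belong to $\mathcal H$. We write $K(\mathcal H)$ for the family of cliques, and define the \emph{weight} of $\mathcal H$ as
\[w(\mathcal H)=\abs{\mathcal H}+\abs{K(\mathcal H)}.\]
Thus the weight of a graph is its number of edges plus its number of triangles. The starting point is that \emph{every} family $\mathcal H\subseteq\binom{[n-2]}{l}$ yields a flat maximal antichain of size $\binom{n-1}{l}+w(\mathcal H)$ in $B_n$. So we only have to find families of given weight, with no side condition.

For $l=2$ we write down suitable graphs directly. For $l\geq 3$, small weights are reached greedily, and the error is corrected by adding sets through two common points, which create no cliques. Large weights reduce to the same problem for $(l-1)$-sets.

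\subsection*{Outline of the proof}
As in~\cite{Flat}, $S(n,l)$ denotes the set of sizes of those maximal antichains in $B_n$ that lie on levels $l$ and $l+1$. All intervals are intervals of integers.

\begin{proposition}\label{prop:flat}
Let $n\geq 6$. Then
\begin{enumerate}[(i)]
\itemsep1ex
\item $\displaystyle\left[\binom n2-\left\lfloor\frac{(n+1)^2}{8}\right\rfloor,\ \binom{n-1}{2}\right]\subseteq S(n,2)$,
\item $\displaystyle\left[\binom{n-1}{l},\ \binom{n}{l+1}-\binom{n-l}{2}\right]\subseteq S(n,l)$ for $2\leq l\leq n-2$.
\end{enumerate}
\end{proposition}

For $n=15$, part~(i) and the cases $l=2,\dots,6$ of part~(ii) give
\[[73,91],\ [91,377],\ [364,1299],\ [1001,2948],\ [2002,4960],\ [3003,6399].\]
Because the intervals in~(ii) start as low as $\binom{n-1}{l}$, it is easy to see that consecutive ones always overlap. Section~\ref{sec:large} contains the constructions for~(ii). In Section~\ref{sec:proofs} we add the construction for~(i) and deduce Theorem~\ref{thm:main}.

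\section{Large maximal flat antichains}\label{sec:large}

The large antichains will come from the following statement about weights.

\begin{proposition}\label{prop:weights}
Let $v\geq l\geq 2$. For every integer $x$ with
\[0\leq x\leq\binom{v+1}{l+1}-\binom{v-l+2}{2}\]
there is a family $\mathcal H\subseteq\binom{[v]}{l}$ with $w(\mathcal H)=x$.
\end{proposition}

We relate weights to antichains in Section~\ref{subsec:reduction}, settle $l=2$ in Section~\ref{subsec:base}, and carry out the induction on $l$ in Section~\ref{subsec:step}.

\subsection{From weights to antichains}\label{subsec:reduction}

\begin{lemma}\label{lem:criterion}
Let $1\leq l<n$ and $\mathcal E\subseteq\binom{[n]}{l}$. If every member of $\mathcal E$ lies in a clique of $\mathcal E$, then $\mathcal A=K(\mathcal E)\cup\bigl(\binom{[n]}{l}\setminus\mathcal E\bigr)$ is a maximal antichain in $B_n$.
\end{lemma}
\begin{proof}
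By the definition of a clique, $\mathcal A$ is an antichain and every $(l+1)$-set contains a member of $\mathcal A$. Hence so does every larger set. By the hypothesis, every $l$-set is contained in a member of $\mathcal A$. Hence so is every smaller set.
\end{proof}

\begin{lemma}\label{lem:reduction}
If $2\leq l\leq n-2$ and $\mathcal H\subseteq\binom{[n-2]}{l}$, then $\binom{n-1}{l}+w(\mathcal H)\in S(n,l)$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ consist of $\mathcal H$ and all $l$-subsets of $[n]$ that meet $\{n-1,n\}$. Sorted by their intersection with $\{n-1,n\}$, the cliques of $\mathcal E$ are
\begin{itemize}
\item the cliques of $\mathcal H$,
\item the sets $H\cup\{n-1\}$ and $H\cup\{n\}$ with $H\in\mathcal H$,
\item all $(l+1)$-sets containing both $n-1$ and $n$.
\end{itemize}
Each member of $\mathcal H$ lies in a clique of the second kind, and each other member of $\mathcal E$ lies in one of the third kind. So Lemma~\ref{lem:criterion} gives a maximal antichain of size
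\[\abs{K(\mathcal H)}+2\abs{\mathcal H}+\binom{n-2}{l-1}+\binom{n-2}{l}-\abs{\mathcal H}=\binom{n-1}{l}+w(\mathcal H).\qedhere\]
\end{proof}

\subsection{The base case}\label{subsec:base}
For $l=2$ we use the complements of the following sparse graphs. Two edges are \emph{adjacent} if they share a vertex.

\begin{lemma}\label{lem:graphs}
For all integers $e$ and $j$ with $4\leq j\leq 2e$, there is a triangle-free graph on at most $\max\{e,j\}$ vertices with exactly $e$ edges and exactly $2e-j$ pairs of adjacent edges.
\end{lemma}
\begin{proof}
If $j>e$, take $j-e$ vertex-disjoint paths, each with at least one edge and with $e$ edges in total. This is possible since $j-e\leq e$. The graph has $e+(j-e)=j$ vertices and $e-(j-e)=2e-j$ adjacent pairs.

If $j\leq e$, take a cycle of length $j$ and grow a ladder on one of its edges $a_0b_0$ (see Figure~\ref{fig:ladder}). That is, using new vertices $a_1,b_1,a_2,b_2,\dots$ as needed, add the first $e-j$ edges of the sequence
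\[a_0a_1,\ b_0b_1,\ a_1b_1,\quad a_1a_2,\ b_1b_2,\ a_2b_2,\quad\dots\]
The cycle has $j$ adjacent pairs, and each added edge is adjacent to exactly two earlier edges. This makes $j+2(e-j)=2e-j$ pairs in all. There is no triangle since $j\geq 4$. The graph is connected and contains a cycle, so it has at most $e$ vertices.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.9,dot/.style={circle,fill=black,inner sep=1.3pt}]
\node[dot,label=above:$a_0$] (a0) at (0,.5) {};
\node[dot,label=below:$b_0$] (b0) at (0,-.5) {};
\node[dot,label=above:$a_1$] (a1) at (1.2,.5) {};
\node[dot,label=below:$b_1$] (b1) at (1.2,-.5) {};
\node[dot,label=above:$a_2$] (a2) at (2.4,.5) {};
\node[dot,label=below:$b_2$] (b2) at (2.4,-.5) {};
\node[dot] (c1) at (-.9,1) {};
\node[dot] (c2) at (-1.8,.8) {};
\node[dot] (c3) at (-2.2,0) {};
\node[dot] (c4) at (-1.8,-.8) {};
\node[dot] (c5) at (-.9,-1) {};
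\draw[thick] (a0)--(c1)--(c2)--(c3)--(c4)--(c5)--(b0)--(a0);
\draw[thick] (a0)--(a1)--(a2) (b0)--(b1)--(b2) (a1)--(b1);
\end{tikzpicture}
\caption{The graph for $e=12$ and $j=7$, with $17$ pairs of adjacent edges.}\label{fig:ladder}
\end{figure}

Since $\binom{v+1}{3}-\binom v2=\binom v3$, the next lemma is the case $l=2$ of Proposition~\ref{prop:weights}.

\begin{lemma}\label{lem:base}
For $v\geq 2$, every $x\in\left[0,\binom v3\right]$ is the weight of a graph on $[v]$.
\end{lemma}
\begin{proof}
For $x\leq 1$, take a graph with $x$ edges. Let $x\geq 2$. Isolated vertices do not affect the weight, so after decreasing $v$ we may assume $\binom{v-1}{3}<x\leq\binom v3$. Then $v\geq 4$, and $d=\binom{v+1}{3}-x$ satisfies
\begin{equation}\label{eq:d}
\binom v2\leq d<\binom v2+\binom{v-1}{2}=(v-1)^2.
\end{equation}
The numbers $4,\dots,v$ represent all residues modulo $v-3$, so there are integers $e$ and $j$ with
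\[d=e(v-3)+j,\qquad 4\leq j\leq v.\]
If $e>v$, then $d\geq(v+1)(v-3)+4=(v-1)^2$. If $e<v/2$, then $d<\frac v2(v-3)+v=\binom v2$. Both contradict~\eqref{eq:d}, so $e\leq v$ and $j\leq v\leq 2e$.

Lemma~\ref{lem:graphs} now provides a triangle-free graph $G$ on $[v]$ with $e$ edges and $2e-j$ adjacent pairs. Each edge lies in $v-2$ triples, and the triples containing two edges correspond to the adjacent pairs. Hence exactly $e(v-2)-(2e-j)$ triples contain an edge of $G$. The remaining triples are the triangles of the complement of $G$, whose weight is therefore
\[\binom v2-e+\binom v3-e(v-2)+(2e-j)=\binom{v+1}{3}-d=x.\qedhere\]
\end{proof}

\subsection{The induction step}\label{subsec:step}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
We use induction on $l$. By Lemma~\ref{lem:base} we may assume $l\geq 3$. We compare $x$ with the weight of the complete family $\binom{[v-1]}{l}$, which is $\binom{v-1}{l}+\binom{v-1}{l+1}=\binom{v}{l+1}$.

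\smallskip\noindent\textbf{Case 1:} $x<\binom{v}{l+1}$.
Choose $\mathcal H'\subseteq\binom{[v-1]}{l}$ inclusion-maximal subject to $w(\mathcal H')\leq x$. Some $l$-subset of $[v-1]$ is missing from $\mathcal H'$. Adding it would create at most $v-1-l$ cliques, and so raise the weight by at most $v-l$. By maximality, $r=x-w(\mathcal H')$ satisfies $0\leq r<v-l$. Form $\mathcal H$ by adding to $\mathcal H'$ any $r$ of the $v-l+1$ sets
\[[l-2]\cup\{i,v\},\qquad l-1\leq i\leq v-1.\]
Since $l\geq 3$, every member of $\mathcal H$ that contains $v$ also contains $1$. A new clique $B$ would contain an added set, and then $B\setminus\{1\}$ would be a member of $\mathcal H$ containing $v$ but not $1$. So there is no new clique, and $w(\mathcal H)=w(\mathcal H')+r=x$.

\smallskip\noindent\textbf{Case 2:} $x\geq\binom{v}{l+1}$.
Then $x'=x-\binom{v}{l+1}$ satisfies $0\leq x'\leq\binom vl-\binom{v-l+2}{2}$. By induction, some $\mathcal H'\subseteq\binom{[v-1]}{l-1}$ has weight $x'$. Put
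\[\mathcal H=\binom{[v-1]}{l}\cup\left\{H\cup\{v\}\,:\,H\in\mathcal H'\right\}.\]
The members and cliques of $\mathcal H$ that avoid $v$ contribute $\binom{v}{l+1}$ to its weight. Those that contain $v$ are exactly the members and cliques of $\mathcal H'$ with $v$ added. Hence $w(\mathcal H)=\binom{v}{l+1}+x'=x$.
\end{proof}

\begin{example}
To see that $1250\in S(15,3)$, we need a family of triples on $[13]$ of weight $1250-\binom{14}{3}=886$. Case~2 reduces this to a graph on $[12]$ of weight $886-\binom{13}{4}=171$. Here $d=\binom{13}{3}-171=12\cdot 9+7$. So we add an isolated vertex to the graph in Figure~\ref{fig:ladder} and take the complement.
\end{example}

\section{Proofs of Proposition~\ref{prop:flat} and Theorem~\ref{thm:main}}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:flat}}\label{subsec:prop}
Part~(ii) follows from Lemma~\ref{lem:reduction} and Proposition~\ref{prop:weights} with $v=n-2$, because $\binom{n-1}{l}+\binom{n-1}{l+1}=\binom{n}{l+1}$.

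For part~(i), let $s=\lfloor(n+2)/4\rfloor$. Then $2s\leq n-1$ and $\abs{n+1-4s}\leq 2$, and the latter gives
\[s(n+1-2s)=\frac{(n+1)^2-(n+1-4s)^2}{8}=\left\lfloor\frac{(n+1)^2}{8}\right\rfloor.\]
Split $[2s]$ into pairs $P_1,\dots,P_s$, and choose arbitrary non-empty sets $X_1,\dots,X_s\subseteq[n]\setminus[2s]$. Let $\mathcal E$ be the graph on $[n]$ that has, for each $i$, the edge $P_i$ and all edges between $P_i$ and $X_i$. Its triangles are exactly the sets $P_i\cup\{y\}$ with $y\in X_i$, and they cover all its edges. By Lemma~\ref{lem:criterion}, $S(n,2)$ contains
\[\sum_{i=1}^s\abs{X_i}+\binom n2-\sum_{i=1}^s\left(1+2\abs{X_i}\right)=\binom n2-\sum_{i=1}^s\left(1+\abs{X_i}\right).\]
The terms $1+\abs{X_i}$ can be chosen independently in $[2,n+1-2s]$, so their sum takes every value from $2s$ to $\lfloor(n+1)^2/8\rfloor$. Since $\binom n2-2s\geq\binom{n-1}{2}$, this proves~(i).\qed

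\subsection{Proof of Theorem~\ref{thm:main}}
Let $I_l$ be the interval in Proposition~\ref{prop:flat}(ii). The interval in part~(i) runs from the lower bound of the theorem to the left end of $I_2$. Counting the $l$-subsets of $[n-1]$ that contain $[l-2]$ shows that $\binom{n-1}{l}\geq\binom{n-l+1}{2}\geq\binom{n-l}{2}$. Hence
\[\binom{n}{l+1}-\binom{n-l}{2}\geq\binom{n}{l+1}-\binom{n-1}{l}=\binom{n-1}{l+1},\]
so there is no gap between $I_l$ and $I_{l+1}$. Finally, for $l=\lfloor(n-2)/2\rfloor=n-k-1$, the right end of $I_l$ is $\binom nk-\binom{k+1}{2}$. Thus every $m$ in the stated range lies in $S(n,l)$ for some $l$ with $2\leq l\leq\lfloor(n-2)/2\rfloor$.\qed

\section{Open problems}\label{sec:open}

The exact determination of the individual sets $S(n,l)$, proposed in \cite[Section~5]{Flat}, is not settled by our argument. Lemma~\ref{lem:reduction} gives no size below $\binom{n-1}{l}$, and for fixed $l\geq 3$ and large $n$ the coding construction in~\cite{Flat} reaches further down. Theorem~\ref{thm:main} does not need those antichains, because lower levels supply their sizes. At the upper end, each further weight gives a further element of $S(n,l)$, which suggests the following question.

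\begin{problem}
Which integers larger than $\binom{v+1}{l+1}-\binom{v-l+2}{2}$ are weights of families $\mathcal H\subseteq\binom{[v]}{l}$?
\end{problem}

\end{document}
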